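# An Axiomatic Characterization of Sequential Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize sequential equilibrium by axioms that mention neither beliefs nor trembles. It is the largest solution concept for finite extensive-form games with three properties: *(i)* solutions are preserved when chance sometimes moves on a player's behalf, using her strategy; *(ii)* solutions are preserved when the game is repeated among players who move at most once; and *(iii)* strictly dominated actions are not played. Bayesian updating, agreement among the players, and Kreps–Wilson consistency are therefore consequences of coherent behavior across games. Sequential equilibrium is the only such solution concept that is also total, monotone, and continuous. If the three properties hold approximately, every solution is an approximate sequential equilibrium, with an error that does not depend on the size of the game.

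**Keywords:** Extensive-form games, axiomatic characterization, sequential equilibrium, consistent beliefs

## 1 Introduction

Sequential equilibrium (Kreps and Wilson, 1982) has been the benchmark solution for dynamic games for over four decades, and its definition has been disputed for almost as long. Players who observe an event of probability zero must hold beliefs that are limits of Bayesian beliefs, all generated by one sequence of independent trembles. Why should they? The requirement is often regarded as an opaque technical device (see Osborne and Rubinstein, 1994, Chapter 12), and many weaker ones have been proposed.

For static games, Brandl and Brandt (2024) showed that Nash equilibrium can be derived from a dominance condition and conditions that relate play in different games. We do the same for dynamic games. Their central axiom is violated by sequential equilibrium (see Section 6), so both the axioms and the argument have to change. Our solution concepts return only strategy profiles, and any beliefs must emerge from the axioms.

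The first axiom says that it does not matter who carries out a strategy.

> **Delegation.** A solution remains a solution if, with some probability and unobserved by the others, a player's move is made by a device programmed with her strategy. A player who uses all of her actions may be replaced by the device altogether.

The second concerns a game that is played for several rounds, as in a laboratory. Participants are assigned to roles and rounds, possibly at random. Each moves at most once and is paid only for the round in which she moves. She may be told anything, or nothing, about the assignment and about earlier rounds.

> **Stationarity.** If a profile is a solution of a game, then following it in every round is a solution of every such repetition.

The third is a basic requirement on choice.

> **Rationality.** A player does not use an action if another action is strictly better against every profile of actions under which she gets to move.

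Our main result is that sequential equilibrium is the largest solution concept satisfying these axioms. It is the only one that is also total, continuous in payoffs, and monotone, meaning that a solution survives when an unused action is made worse.

The heart of the matter is a duality between consistent beliefs and dominance. If a profile is not part of a sequential equilibrium, then after some delegation there is a finite repetition in which the profile prescribes a strictly dominated plan to one participant. Thus, whenever Kreps–Wilson consistency excludes a profile, it does so for a reason that can be stated without beliefs. The repetition is read off from a positivity certificate for polynomials.

We also show that this conclusion is robust. If delegation and stationarity hold up to an error of $\eta$, and rationality up to a margin of $\varepsilon$, then every solution is an $(\varepsilon+\eta)$-sequential equilibrium.

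Section 2 reviews earlier work, and Section 3 sets up the model. Section 4 states the characterization and proves that only sequential equilibria can be returned. The proof that all of them must be returned is in the appendix. Section 5 treats robustness, and Section 6 discusses implications and the independence of the axioms.

## 2 Related Work

Axiomatic work on non-cooperative solution concepts has concentrated on normal-form games. Brandl and Brandt (2024) characterize Nash equilibrium by invariance to cloning actions, consistency under convex combinations of payoffs, and a weak dominance condition. Brandl (2026) characterizes correlated equilibrium by related axioms together with continuity and convex-valuedness. Sandomirskiy, Sung, Tamuz, and Wincelberg (2025) obtain refinements of Nash and logit equilibrium from a bracketing axiom for games played side by side. Stationarity is similar in spirit to bracketing.

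Delegation is a variant of the reduced-game property of Peleg and Tijs (1996), who also indicate extensions of their results to extensive games. Our proof that all equilibria are returned adapts an idea of Norde, Potters, Reijnierse, and Vermeulen (1996): make an equilibrium unique by adding players, and then remove them. Govindan and Wilson (2012) axiomatize stable sets in generic two-player games, but they assume a form of sequential rationality. We know of no earlier derivation of sequential equilibrium from axioms on behavior alone.

A second literature examines consistent beliefs. Fudenberg and Tirole (1991) and Battigalli (1996) formulate independence conditions that are in general weaker than consistency. Watson (2025) and Milchtaich (2026) propose other alternatives. Descriptions of sequential equilibrium without belief systems rely on trembles or infinitesimals (Kreps and Wilson, 1982; Blume and Zame, 1994; Halpern, 2009).

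The closest work is that of Kohlberg and Reny (1997). They characterize consistency in terms of weak independence and exchangeability of *relative probabilities*, which compare events of probability zero. We owe to them the insight that exchangeable copies are the key. However, they take relative probabilities and their independence as given. We assume neither that players have beliefs nor that they share them. Exchangeability enters only through an objective matching lottery.

Finally, Theorem 2 belongs to a line of dualities between equilibrium reasoning and dominance. Examples are the equivalence of best responses and undominated strategies (Pearce, 1984), its conditional version (Shimoji and Watson, 1998), and the dual descriptions of correlated and communication equilibrium (Myerson, 1986; Nau and McCardle, 1990). Those results allow correlated beliefs and rest on linear duality. Consistent beliefs do not form a convex set, so we need a nonlinear certificate. Ours is of the type studied by Pólya and by Handelman (1986), and we give a self-contained probabilistic proof.

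## 3 The Model

A *tree* is a finite game tree in which all chance probabilities are positive and no play meets an information set twice. We treat each information set as a separate *agent* $h\in H$, with action set $A_h$ and her own payoff function. A game with perfect recall takes this form when each information set is given the payoff function of its owner (Selten, 1975).

Let $A=\prod_h A_h$. For $a\in A$, let $r_h(a_{-h})$ be the probability that $h$ is called to move. Let $v_h(a)$ be the expectation of her payoff multiplied by the indicator that she is called. A *game* is a tuple
$$G=(H,(A_h),(r_h),(v_h))$$
that arises from some tree. The model thus builds in a form of consequentialism: a solution concept sees neither how agents are grouped into players nor how chance moves are represented. Normal-form games are those with $r_h\equiv1$ for all $h$. The set of agents is variable.

A *profile* is an element of $\prod_h\Delta A_h$, and $r_h,v_h$ extend multilinearly to profiles. An action $c\in A_h$ is *used* by $\sigma$ if $\sigma_h(c)>0$. The distance between profiles is $\max_h\|\sigma_h-\sigma'_h\|_1$. A *solution concept* $f$ assigns a set of profiles to each game. It is *total* if this set is never empty.

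If $x$ is completely mixed, then $r_h(x_{-h})>0$, and the conditional payoff of $b\in A_h$ is
$$w_h(b,x)=\frac{v_h(b,x_{-h})}{r_h(x_{-h})}.$$
These numbers are bounded. A *perturbation* of $\sigma$ is a sequence of completely mixed profiles $x^k\to\sigma$ along which every $w_h(b,x^k)$ converges. We write $w_h^*(b)$ for the limits and extend $w_h^*$ linearly to $\Delta A_h$.

We let $\mathit{SE}(G)$ be the set of profiles $\sigma$ that have a perturbation for which every used action of every agent $h$ maximizes $w_h^*$. These are exactly the strategy profiles of Kreps–Wilson sequential equilibria. Indeed, along a subsequence the Bayesian beliefs converge, and $w_h^*(b)$ is the payoff of a one-shot deviation under the limit beliefs. For consistent assessments in games with perfect recall, the absence of profitable one-shot deviations is equivalent to sequential rationality (Hendon, Jacobsen, and Sloth, 1996). Kreps and Wilson (1982) proved that $\mathit{SE}$ is total. On normal-form games it coincides with Nash equilibrium.

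## 4 Characterization of Sequential Equilibrium

We first define the axioms, then state the results, and then prove the inclusion $f\subseteq\mathit{SE}$.

Let $\sigma$ be a profile of $G$. Call a nonzero vector $\delta\in[0,1]^H$ *admissible* if $\delta_h=0$ only when $\sigma_h$ has full support. The game $G^{\sigma,\delta}$ is obtained as follows. Whenever a node of $h$ is reached, a hidden coin lets $h$ move with probability $\delta_h$. Otherwise, chance selects an action according to $\sigma_h$. Agents with $\delta_h=0$ disappear, as do branches of probability zero.

Write $x^\delta_h=\delta_hx_h+(1-\delta_h)\sigma_h$. In $G^{\sigma,\delta}$, agent $h$ has the functions $\delta_h r_h(x^\delta_{-h})$ and $\delta_hv_h(b,x^\delta_{-h})$. Her conditional payoffs are therefore
$$w_h^\delta(b,x)=w_h(b,x^\delta).\tag{1}$$
A scalar $\delta$ stands for the constant vector.

**Definition 1 (Delegation).** A solution concept $f$ satisfies delegation if, for all $\sigma\in f(G)$ and all admissible $\delta$, the restriction of $\sigma$ to the remaining agents is in $f(G^{\sigma,\delta})$.

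Next, fix a tree for $G$. Suppose that chance draws $\omega$ from a finite set, and that the tree is then played $K$ times in succession. A *seat* consists of a draw $\omega$, a history of fewer than $K$ completed rounds, and an agent $h$ of $G$, called its *role*. It is the copy of the information set $h$ in the round that follows this history.

A *repetition* $\hat G$ of $G$ is specified by two choices.

1. The seats are partitioned among *participants*, so that no play passes through two seats of the same participant.
2. Each participant's seats are partitioned into *situations*, so that seats in the same situation have the same role.

A participant can tell her situations apart, but not the seats within one situation. She chooses a *plan*, which specifies an action of the relevant role for each situation. If one of her seats is reached, the specified action is taken, and she receives the role's payoff in that round. Thus $\hat G$ is a game whose agents are the participants and whose actions are plans. Given a profile $\sigma$ of $G$, the *stationary profile* $\hat\sigma$ draws the action for each situation independently, using $\sigma_h$ if the role is $h$.

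**Definition 2 (Stationarity).** A solution concept $f$ satisfies stationarity if $\sigma\in f(G)$ implies $\hat\sigma\in f(\hat G)$ for every repetition $\hat G$ of $G$.

This is a sure-thing principle. The stationary profile prescribes the same behavior at every seat of a given role, so it should not matter whether a participant knows which of those seats she occupies. Other solutions of $\hat G$ are not ruled out.

An action $b\in A_h$ *dominates* $c\in A_h$ if $v_h(b,a_{-h})>v_h(c,a_{-h})$ for every pure $a_{-h}$ with $r_h(a_{-h})>0$.

**Definition 3 (Rationality).** A solution concept $f$ satisfies rationality if no profile in any $f(G)$ uses a dominated action.

Dominance averages over chance moves, but not over the actions of other agents. It involves no mixed strategies.

**Definition 4 (Monotonicity and continuity).** A solution concept $f$ is *monotone* if $\sigma\in f(G)$ remains a solution when an agent is charged a nonnegative constant for taking an action that $\sigma$ does not use. It is *continuous* if $\sigma^k\in f(G^k)$, $\sigma^k\to\sigma$, and $G^k\to G$ imply $\sigma\in f(G)$. Here $G^k\to G$ means that the games differ only in the functions $v_h$, and that these converge.

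**Theorem 1.** *The solution concept $\mathit{SE}$ satisfies delegation, stationarity, and rationality, and it contains every solution concept that does. It is the only total, monotone, and continuous solution concept that satisfies these three axioms.*

The first assertion comes from a statement about individual games.

**Theorem 2.** *A profile $\sigma$ is in $\mathit{SE}(G)$ if and only if, for every $\delta\in(0,1]$ and every repetition of $G^{\sigma,\delta}$, the stationary profile $\hat\sigma$ uses no dominated plan.*

**Example 1.** Agents 1 and 2 simultaneously choose Out, $L$, or $R$, and always receive 0. If neither chooses Out, then agent 3 is called if agent 1 chose $L$, and agent 4 is called if she chose $R$. Neither sees the action of agent 2. Each can pass, which pays 0, or bet, which pays as follows.

| | agent 2 chose $L$ | agent 2 chose $R$ |
|---|---|---|
| bet of agent 3 | $-1$ | $2$ |
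| bet of agent 4 | $2$ | $-1$ |

Consider the profile (Out, Out, pass, pass). Both passes are justified by the common belief that deviations are perfectly correlated. Kreps–Wilson consistency rejects this belief, and two rounds show why.

Two participants fill role 1, one in each round, in random order. A newcomer takes role 3 in the second round if the first-round action in role 1 was $R$, and role 4 if it was $L$. Every other role in each round is filled by a separate participant. The newcomer can be called only if the two participants in role 1 chose $L$ and $R$, and then her two roles are equally likely. Betting in both roles earns $1/2$ conditional on being called, whatever agent 2 does. So it dominates passing in both.

To generalize the example, we encode games by polynomials. Introduce a variable $x_{h,c}$ for each agent $h$ and action $c\in A_h$. Put $x^a=\prod_hx_{h,a_h}$, and identify $F\colon A\to\mathbb R$ with the polynomial $\sum_aF(a)x^a$. A polynomial has *order $M$* if each of its monomials has degree $M$ in the variables of every agent. We write $[m]P$ for the coefficient of the monomial $m$ in $P$.

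Let $(R_j)_{j\in J}$ be a nonempty finite family of nonzero functions $A\to\mathbb R_+$, with supports $S_j$. Put $T=\prod_j\Delta S_j$. A completely mixed profile $x$ induces the conditional distributions $t(x)\in T$ given by
$$t(x)_j(a)=\frac{R_j(a)x^a}{R_j(x)}.$$
A *list* is a finite sequence $\Lambda=((j_1,a^1),\dots,(j_n,a^n))$ with $a^i\in S_{j_i}$. Set
$$x^\Lambda=\prod_i x^{a^i},\qquad N_\Lambda(t)=\prod_i\frac{t_{j_i}(a^i)}{R_{j_i}(a^i)}.$$
Two lists are *equivalent* if they have the same sequence $j_1,\dots,j_n$ and the same monomial $x^\Lambda$.

**Lemma 1.** *If $t\in T$ satisfies $N_\Lambda(t)=N_{\Lambda'}(t)$ for all equivalent lists $\Lambda,\Lambda'$, then $t$ is a limit of points $t(x)$.*

This is a version of a known fact about consistent beliefs and log-linear models (Kohlberg and Reny, 1997; Geiger, Meek, and Sturmfels, 2006; Streufert, 2007). Appendix A.1 includes a proof.

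The next lemma turns a family of inequalities, at least one of which holds at each profile, into a single inequality that holds coefficient by coefficient. Its proof uses a device of Schweighofer (2002), namely adding squares of defining equations to obtain strict positivity.

**Lemma 2.** *For each $j\in J$, let $D_j\colon A\to\mathbb R$ vanish outside $S_j$. Suppose there is $\varepsilon>0$ such that*
$$\max_j\frac{D_j(x)}{R_j(x)}\ge\varepsilon\quad\text{for every completely mixed }x.$$
*Then there are polynomials $q_j$ with nonnegative coefficients, not all zero and of a common order $M\ge1$, with the following property. All coefficients of $\sum_jq_jD_j$ are nonnegative, and they are positive wherever those of $\sum_jq_jR_j$ are positive.*

*Proof.* Let $d_j=D_j/R_j$ on $S_j$, and let $C$ bound all $|d_j|$. Define
$$\ell_j(t)=\sum_{a\in S_j}t_j(a)d_j(a),\qquad \Psi(t)=\sum_j\big(\ell_j(t)^+\big)^2,$$
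where $y^+=\max(y,0)$. Since $\ell_j(t(x))=D_j(x)/R_j(x)$, we have $\Psi\ge\varepsilon^2$ at every limit of points $t(x)$.

By Lemma 1, at each zero of $\Psi$ some difference $N_\Lambda-N_{\Lambda'}$ of equivalent lists is nonzero. By compactness, there are finitely many such differences $B_1,\dots,B_k$ and a number $\kappa>0$ such that
$$\Psi+B_1^2+\dots+B_k^2\ge\kappa\quad\text{on }T.\tag{2}$$

The first step is to show that random samples nearly satisfy the equations $B_i=0$. Let $L\ge2$ be large. Consider arrays $\mathbf a=(a^{j,l})_{j\in J,\,l\le L}$ with $a^{j,l}\in S_j$, and put
$$W(\mathbf a)=\prod_{j,l}R_j(a^{j,l}),\qquad x^{\mathbf a}=\prod_{j,l}x^{a^{j,l}}.$$
Then $\prod_jR_j^L=\sum_{\mathbf a}W(\mathbf a)x^{\mathbf a}$. Fix a monomial $m$ with coefficient $Z>0$ in this polynomial. Among the arrays with $x^{\mathbf a}=m$, draw one with probability $W(\mathbf a)/Z$. Let $\hat t_j$ be the empirical distribution of row $j$. The constants in the error terms below depend on neither $L$ nor $m$.

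Fix a list $\Lambda$ of length $n$ in which the index $j$ appears $n_j$ times. The product $\prod_i\hat t_{j_i}(a^i)$ is the probability that $n$ independent uniform positions, in rows $j_1,\dots,j_n$, contain $a^1,\dots,a^n$. These positions are distinct except with probability at most $n^2/L$. For fixed distinct positions, the probability that the random array contains $a^1,\dots,a^n$ there is
$$\frac1Z\prod_iR_{j_i}(a^i)\cdot[m]\Big(x^\Lambda\prod_jR_j^{L-n_j}\Big).$$
Hence
$$\mathbb E\,N_\Lambda(\hat t)=\frac1Z\,[m]\Big(x^\Lambda\prod_jR_j^{L-n_j}\Big)+O(1/L).$$
The main term is the same for equivalent lists. If $\Lambda$ and $\Lambda'$ are equivalent, then so are the concatenations $\Lambda\Lambda$, $\Lambda\Lambda'$, and $\Lambda'\Lambda'$, and
$$(N_\Lambda-N_{\Lambda'})^2=N_{\Lambda\Lambda}-2N_{\Lambda\Lambda'}+N_{\Lambda'\Lambda'}.$$
Thus $\mathbb E\,B_i(\hat t)^2=O(1/L)$, and (2) yields
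$$\mathbb E\,\Psi(\hat t)\ge\kappa-O(1/L).\tag{3}$$

The second step defines the multipliers. Let
$$\lambda_j(\mathbf a)=\Big(\frac1L\sum_{l<L}d_j(a^{j,l})\Big)^+,$$
which does not depend on the entry $a^{j,L}$. Define
$$q_j=\Big(\prod_{i\ne j}R_i^L\Big)\sum_{a^{j,1},\dots,a^{j,L-1}\in S_j}\lambda_j\prod_{l<L}R_j(a^{j,l})\,x^{a^{j,l}}.$$
This polynomial has nonnegative coefficients and order $|J|L-1$. Moreover,
$$q_jR_j=\sum_{\mathbf a}W(\mathbf a)\lambda_j(\mathbf a)x^{\mathbf a},\qquad q_jD_j=\sum_{\mathbf a}W(\mathbf a)\lambda_j(\mathbf a)d_j(a^{j,L})x^{\mathbf a}.$$
Both involve only monomials of $\prod_jR_j^L$. It therefore suffices to show that $[m]\sum_jq_jD_j>0$ for every $m$ as above.

We have $|\lambda_j-\ell_j(\hat t)^+|\le C/L$. The distribution of the array is invariant under permutations within a row, so
$$\mathbb E\big[\ell_j(\hat t)^+d_j(a^{j,L})\big]=\mathbb E\big[\ell_j(\hat t)^+\ell_j(\hat t)\big].$$
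Together with (3), this gives
$$\frac1Z[m]\sum_jq_jD_j=\sum_j\mathbb E\big[\lambda_jd_j(a^{j,L})\big]\ge\mathbb E\,\Psi(\hat t)-\frac{|J|C^2}{L}\ge\kappa-O(1/L).$$
For large $L$, this is positive for all $m$ simultaneously. ∎

We now convert the certificate into a game. A *proposal* is a triple $j=(h_j,\alpha_j,b_j)$ with $\alpha_j\in\Delta A_{h_j}$ and $b_j\in A_{h_j}$. It suggests that agent $h_j$ switch from $\alpha_j$ to $b_j$.

**Lemma 3.** *Let $\sigma$ be a profile of $G$, let $\theta\ge0$, and let $J$ be a finite set of proposals. Suppose that for every perturbation of $\sigma$, some $j\in J$ satisfies $w^*_{h_j}(b_j)-w^*_{h_j}(\alpha_j)>\theta$.*

*Then there are $\delta\in(0,1]$, a repetition $\hat G$ of $G^{\sigma,\delta}$, and a participant $p$ as follows. Her situations are indexed by a subset of $J$, and situation $j$ has role $h_j$. If $b$ is the plan $(b_j)_j$ and $\alpha$ is the product of the $\alpha_j$, then*
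$$\hat v_p(b,s)-\hat v_p(\alpha,s)>\theta\,\hat r_p(s)$$
*for every pure profile $s$ of the other participants with $\hat r_p(s)>0$.*

*Proof.* The first step uses delegation to pass from profiles near $\sigma$ to all profiles. There is $\varepsilon\in(0,1]$ such that
$$\max_j\big(w_{h_j}(b_j,x)-w_{h_j}(\alpha_j,x)\big)\ge\theta+\varepsilon\tag{4}$$
for all completely mixed $x$ within distance $\varepsilon$ of $\sigma$. Otherwise, a subsequence of counterexamples for $\varepsilon=1/k$ would be a perturbation that contradicts the hypothesis.

Put $\delta=\varepsilon/2$. For every completely mixed $x$, the profile $x^\delta$ is completely mixed and within $\varepsilon$ of $\sigma$. By (1), inequality (4) holds in $G^{\sigma,\delta}$ for *all* completely mixed $x$.

From now on, $r_h$ and $v_h$ refer to $G^{\sigma,\delta}$. For $j\in J$ and $h=h_j$, define
$$R_j(a)=r_h(a_{-h}),\qquad D_j(a)=v_h(b_j,a_{-h})-v_h(\alpha_j,a_{-h})-\theta\,r_h(a_{-h}).$$
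Lemma 2 applies and provides polynomials $q_j$ of order $M$.

The second step constructs the repetition. There are $K=M|H|+1$ rounds. For each role there are $K$ participants, called *residents*, each with a single situation. There is one further participant $p$. Chance makes two independent draws.

- For each role independently, it matches the residents to the rounds by a uniformly random bijection.
- It draws a pair $(j,m)$, where $m$ is a monomial, with probability proportional to $[m]q_j$.

Allot $M$ of the first $K-1$ rounds to each role. The monomial $m$ names $M$ actions of each role, counted with multiplicity. Assign these, in a fixed order, to the rounds allotted to that role. A history of the first $K-1$ rounds *passes* if, in each round, the allotted role is called and takes the assigned action.

After a passing history, the last-round seat of role $h_j$ belongs to situation $j$ of $p$. Every other seat belongs to the matched resident. This defines a repetition, and $p$ has a situation for each $j$ with $q_j\ne0$.

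The third step computes payoffs. Fix a pure profile $s$ of the residents. Let $m_s$ be the product of the variables of their actions, a monomial of order $K$. Let $a^k\in A$ consist of the actions of the residents matched to round $k$. The sequence $(a^1,\dots,a^K)$ is uniformly distributed over the sequences with $x^{a^1}\cdots x^{a^K}=m_s$. If there are $n_s$ of these, then for all $F_1,\dots,F_K\colon A\to\mathbb R$,
$$\mathbb E\prod_kF_k(a^k)=\frac1{n_s}[m_s]\prod_kF_k(x).\tag{5}$$

Given the two draws, the chance moves in different rounds are independent. A round $k$ allotted to role $h$ and action $c$ meets its condition with probability $r_h(a^k_{-h})\mathbf 1\{a^k_h=c\}$. The polynomial of this function is $x_{h,c}\,r_h(x_{-h})$. The product of these polynomials over the first $K-1$ rounds is $mQ$, where
$$Q=\prod_hr_h(x_{-h})^M$$
has nonnegative coefficients and does not depend on $(j,m)$.

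Apply (5) with $F_K=R_j$ and with $F_K=D_j$, and average over $(j,m)$. For a constant $\gamma_s>0$, we obtain
$$\hat r_p(s)=\gamma_s\,[m_s]\Big(Q\sum_jq_jR_j\Big)$$
and
$$\hat v_p(b,s)-\hat v_p(\alpha,s)-\theta\,\hat r_p(s)=\gamma_s\,[m_s]\Big(Q\sum_jq_jD_j\Big).$$
By Lemma 2 and the nonnegativity of the coefficients of $Q$, the second expression is positive whenever the first is. ∎

*Proof of Theorem 2.* The "only if" part holds because $\mathit{SE}$ satisfies delegation, stationarity, and rationality (Lemma 4 in the appendix).

Conversely, suppose $\sigma\notin\mathit{SE}(G)$. Let $J$ consist of all proposals $(h,c,b)$ in which $c$ is a used pure action of $h$ and $b\in A_h$. By the definition of $\mathit{SE}$, Lemma 3 applies with $\theta=0$. The resulting $\alpha$ is a pure plan all of whose components are used by $\sigma$. So $\hat\sigma$ uses $\alpha$, and $\alpha$ is dominated by $b$. ∎

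*Proof of Theorem 1.* Lemma 4 shows that $\mathit{SE}$ has all the stated properties. Let $f$ satisfy delegation, stationarity, and rationality, and let $\sigma\in f(G)$. For every $\delta\in(0,1]$, delegation gives $\sigma\in f(G^{\sigma,\delta})$. For every repetition $\hat G$ of that game, stationarity gives $\hat\sigma\in f(\hat G)$. By rationality, $\hat\sigma$ uses no dominated plan. Theorem 2 implies $\sigma\in\mathit{SE}(G)$.

If $f$ is also total, monotone, and continuous, then $f=\mathit{SE}$ by Lemma 5 in the appendix. ∎

## 5 Robustness of the Characterization

The repetition in Lemma 3 may have very many rounds, so one might expect small violations of the axioms to accumulate. They do not. The lemma holds whatever the residents do, and so only one participant's behavior matters.

Call a game *normalized* if it arises from a tree with payoffs in $[0,1]$. Delegation and repetition of such trees preserve this property.

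**Definition 5 ($\varepsilon$-sequential equilibrium).** A profile $\sigma$ is in $\mathit{SE}_\varepsilon(G)$ if it has a perturbation with $w_h^*(\sigma_h)\ge w_h^*(b)-\varepsilon$ for all $h$ and all $b\in A_h$.

Beliefs are thus exactly consistent, and no agent can gain more than $\varepsilon$ conditional on being called. Clearly $\mathit{SE}_0=\mathit{SE}$.

**Definition 6 (Approximate axioms).** A solution concept satisfies *$\eta$-delegation* or *$\eta$-stationarity* if it returns some profile within distance $\eta$ of the one required by Definition 1 or Definition 2, respectively. It satisfies *$\varepsilon$-rationality* if there are no $G$, $\sigma\in f(G)$, $h$, and $b\in A_h$ such that
$$v_h(b,a_{-h})-v_h(\sigma_h,a_{-h})>\varepsilon\,r_h(a_{-h})$$
for all pure $a_{-h}$ with $r_h(a_{-h})>0$.

**Theorem 3.** *Let $\varepsilon,\eta\ge0$. If a solution concept $f$ on normalized games satisfies $\eta$-delegation, $\eta$-stationarity, and $\varepsilon$-rationality, then $f\subseteq\mathit{SE}_{\varepsilon+\eta}$. Moreover, $\mathit{SE}_\varepsilon$ is the largest solution concept on these games that satisfies delegation, stationarity, and $\varepsilon$-rationality.*

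The proof is in Appendix B.

**Remark 1 (Size of the error).** The bound does not depend on the number of agents or actions, on the depth of the tree, or on how unlikely an information set is. By the second assertion, its dependence on $\varepsilon$ cannot be improved. Unlike the robustness theorem in the preprint version of Brandl and Brandt (2024), which concerns different axioms, it needs no assumption about relabeling actions.

## 6 Discussion

**Consistent beliefs.** Theorem 2 yields a Dutch book theorem for Kreps–Wilson consistency. Take an assessment $(\sigma,\mu)$ on a tree and set all payoffs to zero. Just before each information set $h$, insert an observer who knows only that $h$ has been reached and whose action affects nobody else. She may pass, or bet on a node $y\in h$ for a payoff of $\mathbf 1\{y\}-\mu(y)$.

Passing is optimal exactly when her belief is $\mu$. Hence $\sigma$, together with passing, is in $\mathit{SE}$ if and only if $\mu$ is consistent with $\sigma$. By Theorem 2, an assessment is inconsistent exactly when, after delegation and repetition, some participant can assemble bets, each fair according to $\mu$, that have positive expected gain against every pure profile under which she is called.

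**Convex combinations of games.** Brandl and Brandt (2024) require a common solution of two games to solve their convex combinations. Sequential equilibrium violates this, for the same reason as trembling-hand perfection does in their discussion.

Let an indifferent agent choose Out, $L$, or $R$. After $L$ or $R$, a second agent, who does not see which, may pass for 0 or bet. In one game the bet pays 2 after $L$ and $-1$ after $R$. In the other game these payoffs are exchanged. The profile (Out, pass) is sequential in both games, but betting is dominant in their average. Stationarity avoids the problem because it only combines copies of one game.

**Coarsenings and refinements.** Any notion of perfect Bayesian equilibrium that is defined on our games and admits a non-sequential profile violates delegation, stationarity, or rationality. In the other direction, Lemma 5 shows that every total proper refinement of $\mathit{SE}$ violates delegation, monotonicity, or continuity. For example, perfect equilibrium (Selten, 1975) is not continuous.

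**Independence of axioms.** For each property below, we give a solution concept other than $\mathit{SE}$ that has all the remaining properties in Theorem 1. The verifications follow the proof of Lemma 4.

1. *Totality:* return no profile.
2. *Rationality:* return all profiles.
3. *Stationarity:* let each agent justify her actions by her own perturbation of $\sigma$. This admits the profile in Example 1.
4. *Delegation:* in the definition of $\mathit{SE}$, drop the requirement that $x^k$ converge to $\sigma$. This admits miscoordination in a pure coordination game.
5. *Monotonicity:* require in addition that, for each agent with exactly three actions, $w_h^*(c)>w_h^*(c')$ implies $x_h^k(c')/x_h^k(c)\to0$. Totality follows from the existence of $\varepsilon$-proper equilibria (Myerson, 1978) for the payoffs $v_h$. Stationarity holds because a participant with three plans has only one situation with a real choice. To see that this concept differs from $\mathit{SE}$, let Out, $L$, and $R$ pay $1$, $0$, and $-1$. An observer of a deviation must then believe in $L$.

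We do not know whether continuity can be dropped from the uniqueness assertion. It plays no role in Theorems 2 and 3.

## APPENDIX

## A Omitted Proofs From Section 4

### A.1 Limits of Conditional Distributions

*Proof of Lemma 1.* Let $I=\{(j,a):a\in S_j\}$. For $i=(j,a)$, put $\nu_i=t_j(a)/R_j(a)$. Let $z_i$ be the $0$–$1$ vector, with one coordinate for each element of $J$ and one for each variable $x_{h,c}$, that marks $j$ and the variables in $x^a$. The hypothesis says that, for $n,n'\in\mathbb Z_+^I$ and with $0^0=1$,
$$\sum_in_iz_i=\sum_in_i'z_i\quad\text{implies}\quad\prod_i\nu_i^{n_i}=\prod_i\nu_i^{n_i'}.\tag{6}$$

Let $P=\{i:\nu_i>0\}$. By (6), every integer linear relation among $(z_i)_{i\in P}$ also holds among $(\log\nu_i)_{i\in P}$. Integer relations span all real relations. So there is a vector $\beta$ with $\beta\cdot z_i=\log\nu_i$ for $i\in P$.

There is also a vector $\phi$ with $\phi\cdot z_i=0$ for $i\in P$ and $\phi\cdot z_i<0$ for $i\notin P$. If not, Farkas' lemma over $\mathbb Q$ gives a nonnegative integer combination of $(z_i)_{i\notin P}$, with some positive coefficient, that equals an integer combination of $(z_i)_{i\in P}$. Move the negative terms to the other side. This yields an instance of (6) in which one product is zero and the other is positive, a contradiction.

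It follows that $\exp((\beta+k\phi)\cdot z_i)\to\nu_i$ for every $i$ as $k\to\infty$. For $i=(j,a)$, this expression has the form $\gamma_j\xi^a$, where $\gamma_j$ and the weights $\xi_{h,c}$ are positive and depend on $k$. Thus $\gamma_jR_j(a)\xi^a\to t_j(a)$. Summing over $a$ gives $\gamma_jR_j(\xi)\to1$, and hence
$$\frac{R_j(a)\xi^a}{R_j(\xi)}\to t_j(a).$$
Each monomial $\xi^a$ contains exactly one weight of each agent. So the ratio is unchanged when each agent's weights are rescaled to sum to 1. ∎

### A.2 Sequential Equilibrium Satisfies the Axioms

**Lemma 4.** *For every $\varepsilon\ge0$, $\mathit{SE}_\varepsilon$ satisfies delegation, stationarity, and $\varepsilon$-rationality. Moreover, $\mathit{SE}$ satisfies rationality and is total, monotone, and continuous.*

*Proof.* Let $(x^k)$ be a perturbation that shows $\sigma\in\mathit{SE}_\varepsilon(G)$.

*Delegation.* For agents with $\delta_h>0$, put $y_h^k=\sigma_h+(x_h^k-\sigma_h)/\delta_h$. These strategies are completely mixed for large $k$ and converge to $\sigma_h$. The profile $(y^k)^\delta$ equals $x^k_h$ for these agents, and equals $\sigma_h$ for the removed agents. For the latter, $\sigma_h(c)/x_h^k(c)\to1$ for all $c$.

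Each conditional payoff $w_g(b,x)$ is an average of the numbers $v_g(b,a_{-g})/r_g(a_{-g})$, with weights proportional to $r_g(a_{-g})\prod_{h\ne g}x_h(a_h)$. Multiplying the weights by factors that tend to 1 does not change the limit. By (1), $(y^k)$ is a perturbation in $G^{\sigma,\delta}$ with the same limits $w_g^*$.

*Stationarity.* The stationary profiles $\hat x^k$ are completely mixed and converge to $\hat\sigma$. Fix a participant $p$ and one of her seats. On any play through this seat, all other seats belong to distinct other participants. These act independently, according to $x^k$. Consequently, for each plan $\pi$,
$$\hat v_p(\pi,\hat x^k_{-p})=\sum_j\lambda_j^k\,v_{h_j}(\pi_j,x^k_{-h_j}),\qquad \hat r_p(\hat x^k_{-p})=\sum_j\lambda_j^k\,r_{h_j}(x^k_{-h_j}).$$
Here $j$ ranges over her situations, $h_j$ is the role in situation $j$, and $\lambda_j^k$ is the total probability of the draws and histories that define its seats.

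Her conditional payoff is therefore a convex combination of the $w_{h_j}(\pi_j,x^k)$, with weights that do not depend on $\pi$. Along a subsequence, these weights converge for all participants. No plan then gains more than $\varepsilon$ over $\hat\sigma_p$ in the limit.

*Rationality and $\varepsilon$-rationality.* There are finitely many pure profiles. So if $b$ dominates $c$, then $v_h(b,\cdot)-v_h(c,\cdot)\ge\kappa r_h$ for some $\kappa>0$. Hence $w_h^*(b)\ge w_h^*(c)+\kappa$, and no profile in $\mathit{SE}$ uses $c$. In the same way, a violation of $\varepsilon$-rationality would give $w_h^*(b)>w_h^*(\sigma_h)+\varepsilon$.

*Monotonicity.* Charging $h$ for an unused action $c$ lowers $w_h^*(c)$ and changes no other limit.

*Continuity.* Let $G^k\to G$ and $\sigma^k\to\sigma$ with $\sigma^k\in\mathit{SE}(G^k)$. Choose a completely mixed $y^k$ within $1/k$ of $\sigma^k$ at which no action has a conditional gain of more than $1/k$ over $\sigma_h^k$ in $G^k$. The conditional payoffs of $G^k$ converge to those of $G$ uniformly over completely mixed profiles, because all these functions $v_h$ vanish wherever $r_h$ does. A subsequence of $(y^k)$ thus shows $\sigma\in\mathit{SE}(G)$.

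Totality is the existence theorem of Kreps and Wilson (1982). ∎

### A.3 All Sequential Equilibria Are Returned

**Lemma 5.** *Let $f\subseteq\mathit{SE}$ be total, monotone, and continuous, and let it satisfy delegation. Then $f=\mathit{SE}$.*

*Proof.* Fix a tree for $G$ with payoffs in $[-C,C]$, and a completely mixed profile $x$. Define
$$s_h^x(c)=\max_bw_h(b,x)-w_h(c,x).$$
Let $G^x$ be the game in which each agent $h$ receives the bonus $s_h^x(c)$ when she takes action $c$. We first show that $x\in f(G^x)$.

Choose $M>2C\max_h|A_h|$, and let $\bar w_h$ be the unweighted average of $w_h(\cdot,x)$ over $A_h$. Put
$$y_h(c)=\frac1{|A_h|}+\frac{w_h(c,x)-\bar w_h}{M},\qquad \kappa_h=\max_bw_h(b,x)-\bar w_h+\frac M{|A_h|}.$$
Then $y_h$ is a distribution with full support, and
$$\kappa_h-My_h(c)=s_h^x(c).\tag{7}$$

Extend $G$ to a game $G^+$ as follows. After play ends, each agent $h$ who was called is examined by her own *inspector*. The inspector knows only that $h$ was called, and names an action $c\in A_h$. If $h$ took $c$, the inspector receives $1/x_h(c)$ and $h$ pays $M$. Otherwise, the inspector receives 0. In either case, $h$ receives $\kappa_h$ in addition to her original payoff.

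Let $(\sigma,\tau)\in\mathit{SE}(G^+)$, where $\tau_h$ is the strategy of the inspector of $h$, and fix a supporting perturbation. The inspector's limit payoff from naming $c$ is $\sigma_h(c)/x_h(c)$. The limit payoff of $h$ from taking $c$ is
$$\zeta_h(c)+\kappa_h-M\tau_h(c),$$
where $\zeta_h(c)\in[-C,C]$ is the limit of her conditional payoff in $G$.

Suppose $\sigma_h\ne x_h$. Then the ratio $\sigma_h/x_h$ is below 1 at some action $b$, and its maximum exceeds 1. So $\tau_h(b)=0$. Some action $c$ has $\tau_h(c)\ge1/|A_h|$. This action maximizes the ratio, and so it is used by $\sigma_h$. But $b$ pays $h$ at least $M/|A_h|-2C>0$ more than $c$, a contradiction.

Hence $\sigma=x$, and therefore $\zeta_h=w_h(\cdot,x)$. Since $x_h$ has full support, $w_h(\cdot,x)-M\tau_h$ is constant, which forces $\tau_h=y_h$. As $f$ is total and contained in $\mathit{SE}$, we conclude that $(x,y)\in f(G^+)$.

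Now delegate with $\delta=0$ for the inspectors and $\delta=1$ for all other agents. This is admissible because each $y_h$ has full support. By (7), the resulting game is $G^x$. Thus $x\in f(G^x)$.

Finally, let $\sigma\in\mathit{SE}(G)$, with supporting perturbation $(x^k)$. The games $G^{x^k}$ converge to the game $G^*$ with bonuses
$$s_h^*(c)=\max_bw_h^*(b)-w_h^*(c).$$
Continuity gives $\sigma\in f(G^*)$. The bonuses are nonnegative and vanish on used actions. By monotonicity, they can be removed one at a time, so $\sigma\in f(G)$. ∎

## B Omitted Proofs From Section 5

*Proof of Theorem 3.* Suppose $G$ is normalized and $\sigma\in f(G)\setminus\mathit{SE}_{\varepsilon+\eta}(G)$. Apply Lemma 3 with $\theta=\varepsilon+\eta$ and all proposals $(h,\sigma_h,b)$ with $b\in A_h$, using a tree with payoffs in $[0,1]$. We obtain $\delta$, a normalized repetition $\hat G$ of $G^{\sigma,\delta}$, a participant $p$, and a plan $b$ such that
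$$\hat v_p(b,s)-\hat v_p(\hat\sigma_p,s)>(\varepsilon+\eta)\,\hat r_p(s)\quad\text{whenever }\hat r_p(s)>0.\tag{8}$$

By $\eta$-delegation, some $\sigma'\in f(G^{\sigma,\delta})$ is within $\eta$ of $\sigma$. By $\eta$-stationarity, some $\tau\in f(\hat G)$ is within $\eta$ of the stationary profile of $\sigma'$. In each situation $j$ of $p$, the marginal of $\tau_p$ is therefore within $2\eta$ of $\sigma_{h_j}$ in $\ell_1$-distance.

Fix $s$, and let $\rho_j$ be the probability that $p$ is called in situation $j$. Then $\sum_j\rho_j=\hat r_p(s)$. Her payoff $\hat v_p(\cdot,s)$ is a sum of one term per situation. The term for $j$ depends only on her action in that situation and lies in $[0,\rho_j]$. Changing the distribution of this action by $2\eta$ in $\ell_1$-distance changes the expected term by at most $\eta\rho_j$. Hence
$$\hat v_p(\tau_p,s)\le\hat v_p(\hat\sigma_p,s)+\eta\,\hat r_p(s).$$
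Combined with (8), this shows that $b$ gains more than $\varepsilon\,\hat r_p(s)$ over $\tau_p$ whenever $\hat r_p(s)>0$. This contradicts $\varepsilon$-rationality.

The second assertion follows from the case $\eta=0$ and Lemma 4. ∎
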